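\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\PGL}{\mathit{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title[Slopes of harmonic cocycles of higher rank]{Periodicity and unbounded denominators of slopes of harmonic cocycles of higher rank}
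\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider harmonic cocycles for $\GL_r$ over $\bF_q(t)$ with $r\geq 3$. We prove that the $s$-th smallest slope of $U_1$ and of $U_2$ is eventually periodic in the weight. Its multiplicity is periodic for $U_1$, and grows by a fixed increment in each period for $U_2$. This establishes the patterns observed by B\"ockle, Gr\"af and Kaiser for $r=3$. We also prove that, unlike in rank two, the slopes of every $U_i$ have unbounded denominators.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a power $q$ of $p$. Put $A=\bF_q[t]$, $K=\bF_q(t)$ and $K_\infty=\bF_q((1/t))$. Write $\bar K_t$ for an algebraic closure of $K_t=\bF_q((t))$, and $v$ for its valuation with $v(t)=1$. For $r\geq 2$ and $0\neq\frn\in tA$, put
\begin{align*}
\Gamma_1(\frn)&=\{\gamma\in\GL_r(A)\mid \gamma\bmod \frn\text{ is upper triangular and unipotent}\},\\
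\Gamma_0(t)&=\{\gamma\in\GL_r(A)\mid \gamma\bmod t\text{ is upper triangular}\}.
\end{align*}
Here unipotent means that all diagonal entries are one.

A harmonic cocycle is a function on the chambers of the Bruhat--Tits building of $\PGL_r(K_\infty)$ whose values on the $q+1$ chambers around any panel add up to zero. For a congruence subgroup $\Gamma$ and $k\geq0$, let $C_k(\Gamma)$ be the space of $\Gamma$-equivariant harmonic cocycles with values in the dual of $\mathrm{Sym}^k(\bar K_t^r)$. For $r=2$, Teitelbaum \cite{Tei} showed that such cocycles describe Drinfeld cuspforms of weight $k+2$. For their expected relation to cuspforms of rank $r$ and weight $k+r$, which we do not use, see \cite[\S1]{BGK}.

The space $C_k(\Gamma_1(\frn))$ carries Hecke operators $U_1,\ldots,U_{r-1}$, attached to the matrices
\[
\delta_i=\diag(\underbrace{1,\ldots,1}_{i},t,\ldots,t).
\]
The valuations of their non-zero eigenvalues are called slopes. The operators commute with the group $D$ of diagonal matrices in $\GL_r(\bF_q)$. For $\mu\in(\bZ/(q-1))^r$, let $C_k(\frn,\mu)$ be the subspace on which $D$ acts by $\tau\mapsto\prod_a\tau_a^{\mu_a}$. It is zero unless $k\equiv|\mu|\bmod q-1$, where $|\mu|=\sum_a\mu_a$. The spaces of level $\Gamma_0(t)$ and arbitrary type are those with $\frn=t$ and $\mu_1=\cdots=\mu_r$.

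For $r=2$ and $\frn=t^n$, Hattori recently proved two basic results on slopes. They all lie in $\frac12\bZ$ \cite{Hat3}, and the $s$-th smallest one is eventually periodic in $k$, together with its multiplicity \cite{Hat4}.

For $r=3$, B\"ockle, Gr\"af and Kaiser computed tables of slopes \cite[\S1 and \S6]{BGK}. For $U_1$ they observed the same periodicity as in rank two. For $U_2$ they found a new pattern: the slopes repeat, while their multiplicities grow by a fixed amount at each repetition. To our knowledge neither observation has been proved (see also \cite[\S1]{Hat4}). We prove both, for any rank and level.

\begin{thm}[\S\ref{SubsecPer}]\label{ThmPer}
Let $r\geq3$, $0\neq\frn\in tA$, $i\in\{1,2\}$ and $s\geq1$. There is an explicit power $P$ of $q$ such that the following hold for all $k\geq(q+r)P$.
\begin{enumerate}
\item $U_i$ has at least $s$ distinct slopes on $C_k(\Gamma_1(\frn))$, and the $s$-th smallest of them depends only on $k\bmod P$.
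\item Let $d_s(k)$ be its multiplicity. If $i=1$, then $d_s(k+P)=d_s(k)$. If $i=2$, then $d_s(k+P)-d_s(k)$ is positive and depends only on $k\bmod P$.
\end{enumerate}
The same holds for $C_k(\frn,\mu)$ and $k\equiv|\mu|\bmod q-1$, with the period $P$ replaced by $(q-1)P$.
\end{thm}

Half-integrality, on the other hand, has no analogue in higher rank.

\begin{thm}[\S\ref{SubsecDen}]\label{ThmDen}
Let $r\geq3$ and $1\leq i\leq r-1$. For every $n\geq1$, there exists $k$ such that $U_i$ has a slope on $C_k(\Gamma_0(t))$ whose denominator is divisible by $2^n$.
\end{thm}

In particular, the fields generated by the eigenvalues have unbounded ramification index above $t$.

The usual way to compare slopes in congruent weights, as in \cite{Hat1}, is to combine a congruence of characteristic polynomials with a lower bound for elementary divisors. This requires the number of small slopes to be bounded in $k$, which is true for $U_1$ and false for $U_2$. We prove instead that the norm of the resolvent $(1-zU_2)^{-1}$ at a Gauss point is bounded independently of $k$ (Proposition \ref{PropRes}). The main point is that one approximate eigenvector produces many. Multiplying it by $p^m$-th powers of invariants of a $p$-group gives about $k/(qp^m)$ independent approximate eigenvectors modulo $t^{p^m}$. Each $m$ then contributes a fixed multiple of $k$ to the valuation of a determinant, and this is possible for only a bounded number of $m$. The control of small singular values by a determinant is modelled on an argument of L\"uck \cite{Luc}.

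For Theorem \ref{ThmDen}, we change the weight so that the slopes of $U_j$ for $j\neq i$ move by integers, while eigenvectors appear which are new for a Levi factor $\GL_2$. On these we have $U_i^2=U_{i-1}U_{i+1}$. When $r\geq3$, this averaging of slopes can be repeated indefinitely.

Section \ref{SecHar} describes harmonic cocycles and Hecke operators in terms of a single chamber. Theorem \ref{ThmPer} is proved in \S\ref{SecPer} and Theorem \ref{ThmDen} in \S\ref{SecDen}. From now on we assume $r\geq3$.

\section{Harmonic cocycles of level $\Gamma_1(\frn)$}\label{SecHar}

\subsection{The building and $\Gamma_1(t)$}

The results of this subsection are known for $r=2$ \cite{Tei,BV} and, in their $\Gamma_1(t)$-equivariant form, for $r=3$ \cite{BGK}. We include proofs for any $r$.

Let $\epsilon_1,\ldots,\epsilon_r$ be the standard basis of $K_\infty^r$ and put $\cO_\infty=\bF_q[[1/t]]$. The vertices of the standard apartment $\cA$ are the classes of the lattices $\Lambda_n=\bigoplus_a t^{-n_a}\cO_\infty\epsilon_a$ with $n\in\bZ^r$. Let $e_0$ be the chamber given by $n_1\geq\cdots\geq n_r\geq n_1-1$.

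\begin{lem}\label{LemApt}
\begin{enumerate}
\item Let $e,e'$ be adjacent chambers of $\cA$, with $e'$ closer to $e_0$. Then all chambers other than $e$ around their common panel lie in $\Gamma_1(t)e'$.
\item Every chamber is $\Gamma_1(t)$-equivalent to a unique chamber of $\cA$.
\item Stabilizers of chambers in $\Gamma_1(t)$ are finite, and that of $e_0$ is trivial.
\end{enumerate}
\end{lem}
\begin{proof}
Every wall of $\cA$ has an equation $n_b-n_a=m$, where either $a<b$ and $m\geq0$, or $a>b$ and $m\geq1$. The chamber $e_0$ lies on the side $n_b-n_a\leq m$. The root group $\{1+xt^mE_{ab}\mid x\in\bF_q\}$ is contained in $\Gamma_1(t)$. It fixes the half-apartment $n_b-n_a\geq m$, and permutes transitively the remaining $q$ chambers around each panel of the wall. This gives (1). The existence in (2) follows by induction along a gallery.

The modules $M_j=\delta_jA^r$, for $0\leq j\leq r$, are stable under $\Gamma_1(t)$. The difference
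\[
\dim_{\bF_q}(M_j\cap t^m\Lambda_n)-\dim_{\bF_q}(M_{j-1}\cap t^m\Lambda_n)
\]
is one if $m\geq n_j$ and zero otherwise. Thus the orbit of $\Lambda_n$ determines $n$, which gives the uniqueness in (2).

Stabilizers are finite because $A$ is discrete in $K_\infty$. An element of $\Gamma_1(t)$ fixing $e_0$ is a lower triangular matrix in $\GL_r(\bF_q)$, hence the identity.
\end{proof}

For a chamber $e$ of $\cA$ at gallery distance $d$ from $e_0$, put $\sgn(e)=(-1)^d$. Put $\sgn(e)=0$ outside $\cA$. Then $\sgn$ is a harmonic cocycle.

\begin{prop}\label{PropFree}
Let $V$ be an abelian group. Every map $\Gamma_1(t)e_0\to V$ extends uniquely to a harmonic cocycle $c$, given by the finite sum
\begin{equation}\label{EqnExt}
c(e)=\sum_{\gamma\in\Gamma_1(t)}\sgn(\gamma^{-1}e)\,c(\gamma e_0).
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{LemApt} (2) and (3), the sum is finite and has the prescribed values on $\Gamma_1(t)e_0$. It is harmonic since $\sgn$ is. A harmonic cocycle vanishing on $\Gamma_1(t)e_0$ vanishes on $\Gamma_1(t)e$ for every chamber $e$ of $\cA$, by Lemma \ref{LemApt} (1) and induction on the distance. Hence it is zero.
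\end{proof}

\subsection{Hecke operators}\label{SubsecHecke}

Put $\Sigma=M_r(A)\cap\GL_r(K)$. Let $H$ be a finite free module over a commutative $\bF_q$-algebra, with a linear left action of $\Sigma$. The monoid $\Sigma$ acts from the right on harmonic cocycles with values in the dual $H^\vee$, by
\[
(c|g)(e)=c(ge)\circ g.
\]
We write $C(\Gamma,H)$ for the module of $\Gamma$-invariant cocycles. (Using pointed chambers instead changes this action only by a sign character which is trivial on $\GL_r(A)$. This does not affect slopes.)

In blocks of sizes $i$ and $r-i$, put
\[
n_b=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad \xi_b=\delta_in_b,\qquad U_ic=\sum_{b\in M_{i,r-i}(\bF_q)}c|\xi_b.
\]
Let $\cP_i\subseteq\GL_r$ be the group of block upper triangular matrices and $\cR_i$ its unipotent radical. Let $\Gamma_{\cP_i}$ and $\Gamma_{\cR_i}$ be the inverse images of $\cP_i(\bF_q)$ and $\cR_i(\bF_q)$ in $\GL_r(A)$ under reduction modulo $t$.

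\begin{lem}\label{LemU}
\begin{enumerate}
\item $U_i$ preserves $C(\Gamma_1(\frn),H)$ and commutes with $D$.
\item $U_i$ preserves $C(\Gamma_{\cR_i},H)$, and commutes on it with $\Gamma_{\cP_i}$.
\item $U_i$ and $U_j$ commute on cocycles invariant under $\cR_i(A)$ and $\cR_j(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\gamma=\left(\begin{smallmatrix}\gamma_1&\gamma_2\\ \gamma_3&\gamma_4\end{smallmatrix}\right)\in\Gamma_{\cP_i}$. Define a permutation $b\mapsto b'$ of $M_{i,r-i}(\bF_q)$ by $b'\equiv\gamma_1^{-1}(\gamma_2+b\gamma_4)\bmod t$. Then
\[
\xi_b\gamma=\gamma'\xi_{b'},\qquad
\gamma'=\begin{pmatrix}\gamma_1+b\gamma_3&*\\ t\gamma_3&\gamma_4-\gamma_3b'\end{pmatrix}\in\Gamma_{\cR_i}\gamma.
\]
If $\gamma\in\Gamma_1(\frn)$, then $\gamma'\in\Gamma_1(\frn)$. If $\gamma\in D$, then $\gamma'=\gamma$. This proves (1) and (2).

For (3), put $R=\cR_i(A)\cR_j(A)$. The $n_b$ represent $\delta_i^{-1}R\delta_i\backslash R$, and similarly for $j$. Hence both composites send $c$ to $\sum_n c|\delta n$, where $\delta=\delta_i\delta_j$ and $n$ runs over $\delta^{-1}R\delta\backslash R$.
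\end{proof}

As in \cite[\S4.2]{Hat2} for rank two, we describe cocycles of deeper level by their values on $\Gamma_1(t)e_0$. Put $\kappa=[\Gamma_1(t):\Gamma_1(\frn)]$ and choose representatives $g_1=1,g_2,\ldots,g_\kappa$ of $\Gamma_1(\frn)\backslash\Gamma_1(t)$.

\begin{cor}\label{CorMatrix}
The map $c\mapsto((c|g_a)(e_0))_a$ identifies $C(\Gamma_1(\frn),H)$ with the dual of $H^\kappa$. Under this identification, $U_i$ is dual to a $\kappa\times\kappa$ matrix $u_i$, independent of $H$, whose entries are $\bZ$-linear combinations of elements of $\Gamma_1(t)\delta_i\Gamma_1(t)$. An element $\tau\in D$ acts on $H^\kappa$ by $\tau$ and a permutation of the factors.
\end{cor}
\begin{proof}
The first assertion follows from Proposition \ref{PropFree}. For $g\in\Sigma$, (\ref{EqnExt}) gives
\begin{equation}\label{EqnSlash}
(c|g)(e_0)=\sum_{\gamma\in\Gamma_1(t)}\sgn(\gamma^{-1}ge_0)\,(c|\gamma)(e_0)\circ\gamma^{-1}g.
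\end{equation}
Taking $g=\xi_bg_a$ yields the second. The third holds since $\tau$ fixes $e_0$ and normalizes $\Gamma_1(t)$ and $\Gamma_1(\frn)$.
\end{proof}

If $\Gamma_1(t)\subseteq\Gamma\subseteq\GL_r(A)$, then $[\Gamma:\Gamma_1(t)]$ is prime to $p$. Averaging gives a projector of $C(\Gamma_1(t),H)$ onto $C(\Gamma,H)$. By (\ref{EqnSlash}), it is dual to an element $\pi_\Gamma\in\bF_p[\Gamma]$ which is independent of $H$. In particular, the functors $C(\Gamma_1(\frn),-)$ and $C(\Gamma,-)$ are exact.

Next suppose that the action on $H$ extends to $\GL_r(K)$. For a monomial matrix $\omega$ whose non-zero entries are powers of $t$, let $[\omega]$ be the operator of $\Gamma_0(t)\omega\Gamma_0(t)$ on $C(\Gamma_0(t),H)$. The proof of Lemma \ref{LemU} shows $U_i=[\delta_i]$. By strong approximation, these double cosets multiply as in the Iwahori--Hecke algebra of $\GL_r(K_t)$. Let $\ell$ be the length function and $s_a$ the transposition $(a,a+1)$. We recall the following facts \cite{IM}.
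\begin{itemize}
\item If $\ell(\omega\omega')=\ell(\omega)+\ell(\omega')$, then $[\omega\omega']=[\omega']\circ[\omega]$. Every $[\omega]$ is a product of operators $[s_a]$ and invertible operators of length zero.
\item For $\delta=\diag(t^{n_1},\ldots,t^{n_r})$ with $n_1\leq\cdots\leq n_r$, we have $\ell(\delta)=\sum_{a<b}(n_b-n_a)$. Moreover, $\ell(\delta s_a)$ equals $\ell(\delta)+1$ if $n_a=n_{a+1}$, and $\ell(\delta)-1$ otherwise.
\item The group $\Gamma^{(a)}=\Gamma_0(t)\cup\Gamma_0(t)s_a\Gamma_0(t)$ contains $\Gamma_0(t)$ with index $q+1$. Thus $1+[s_a]$ is a projector onto $C(\Gamma^{(a)},H)$.
\end{itemize}

\begin{lem}\label{LemTriv}
For the trivial module $\bF_q$, the operator $U_i$ acts on the line $C(\Gamma_1(t),\bF_q)=C(\Gamma_0(t),\bF_q)$ by a non-zero scalar.
\end{lem}
\begin{proof}
Let $c$ be the generator with $c(e_0)=1$. Lemma \ref{LemApt} (1) gives $c(s_ae_0)=-q=0$. Hence $c$ is not invariant under $s_a$, so that $[s_a]=-1$ for every $a$. Therefore every $[\omega]$ is invertible.
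\end{proof}

\subsection{Symmetric powers}

Let $H_k\subseteq A[X_1,\ldots,X_r]$ be the module of forms of degree $k$. An element $g\in\Sigma$ acts by the $A$-algebra endomorphism $X_b\mapsto\sum_ag_{ab}X_a$. By definition, $C_k(\Gamma)=C(\Gamma,H_k\otimes_A\bar K_t)$. We often omit extension of scalars from the notation. For a monomial $X^\nu$, we have
\[
\delta_iX^\nu=t^{w_i(\nu)}X^\nu,\qquad w_i(\nu)=\nu_{i+1}+\cdots+\nu_r.
\]

We use a standard filtration of $H_k$ (see \cite{Dot}; for the use of such filtrations for Drinfeld cuspforms, see \cite{BGP}). Let $Q$ be a power of $p$. Write $H^{(Q)}$ for the module $H$ on which $g$ acts through its entrywise $Q$-th power. The ideal $J=(X_1^Q,\ldots,X_r^Q)$ is $\Sigma$-stable. Let $T_{Q,a}$ be the part of degree $a$ of $A[X_1,\ldots,X_r]/J$, which is zero for $a>r(Q-1)$. The polynomial ring is free over $A[X_1^Q,\ldots,X_r^Q]$ on the monomials outside $J$. Hence the $J$-adic filtration of $H_k$ has the graded pieces
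\begin{equation}\label{EqnGr}
T_{Q,a}\otimes H_l^{(Q)}\qquad(a+lQ=k).
\end{equation}
Each of them has a set of monomials as a basis. We call the modules obtained by applying this construction repeatedly monomial subquotients of $H_k$.

\begin{lem}\label{LemOrd}
Let $H$ be a monomial subquotient of $H_k$, and let $m$ be the minimum of $w_i$ on its basis. If the basis contains $X^\nu$ with $w_i(\nu)=m$ and $\nu\equiv\mu\bmod q-1$, then $m$ is a slope of $U_i$ on $C_k(\frn,\mu)$.
\end{lem}
\begin{proof}
Since $C_k(t,\mu)\subseteq C_k(\frn,\mu)$, we may assume $\frn=t$. The operator $t^{-m}u_i$ preserves $H$. Modulo $t$, the group $\Gamma_1(t)$ acts by unipotent triangular matrices for the lexicographic order, and $t^{-m}\delta_i$ is the projector onto the monomials with $w_i=m$. Hence $t^{-m}u_i\bmod t$ is triangular. Its diagonal entry at $X^\nu$ is the sum of the coefficients of $u_i$, which is non-zero by Lemma \ref{LemTriv}. Thus $t^{-m}u_i$ has a unit eigenvalue on the $\mu$-part of $H$.
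\end{proof}

For example, let $q=2$, $r=3$ and $k=2$. The graded pieces are $H_1^{(2)}$ and $T_{2,2}$, and the proof gives the slopes $0,1,1$ for $U_1$, in agreement with the tables of \cite{BGK}.

\section{Periodicity of slopes}\label{SecPer}

In this section we fix $\frn$ and $i\in\{1,2\}$, and write $u=u_i$ and $w=w_i$.

\subsection{A uniform bound for resolvents}

Let $h\geq1$ be an integer and put
\[
B=\kappa h^r,\qquad M=h+2qB+1,\qquad \rho=p^M.
\]
For $\eta\in[0,h]\cap\bQ$, extend $v$ to a discrete valuation on $K_t(z)$ by
\[
v\Bigl(\sum_na_nz^n\Bigr)=\min_n\{v(a_n)-n\eta\},
\]
and let $\cO_\eta$ be its valuation ring. For any square matrix $y$ over $K_t$, we have
\begin{equation}\label{EqnGauss}
v(\det(1-zy))=-\sum_\alpha\max\{0,\eta-\alpha\}\leq0,
\end{equation}
where $\alpha$ runs over the slopes of $y$ with multiplicity. Put $L_k=H_k^\kappa\otimes_A\cO_\eta$, and let $\Phi_k$ be the automorphism $1-zu$ of $L_k[1/t]$.

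\begin{prop}\label{PropRes}
For all $k\geq0$ and $\eta\in[0,h]\cap\bQ$, we have $t^\rho\Phi_k^{-1}(L_k)\subseteq L_k$.
\end{prop}
\begin{proof}
Choose two bases of $L_k$ for which $\Phi_k$ is diagonal, and let $\sigma_1\leq\sigma_2\leq\cdots$ be the valuations of the diagonal entries. We must show that all $\sigma_j$ are at most $\rho$.

Any $g\in\Gamma_1(t)\delta_i\Gamma_1(t)$ satisfies $gA^r=\delta_iA^r$, and thus $gH_k=\delta_iH_k$. Hence, in the monomial basis, a row of $\Phi_k$ belonging to $X^\nu$ has entries of valuation at least $\min\{0,w(\nu)-h\}$. There are at most $\kappa h^{r-i}(k+1)^{i-1}$ rows with $w(\nu)<h$. So every minor of $\Phi_k$ has valuation at least $-B(k+1)^{i-1}$. This number is then also a lower bound for the sum of the negative $\sigma_j$. Since $\sum_j\sigma_j\leq0$ by (\ref{EqnGauss}), we obtain
\begin{equation}\label{EqnUpper}
\sum_j\max\{0,\sigma_j\}\leq B(k+1)^{i-1}.
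\end{equation}
As $B\leq\rho$, this settles the case $i=1$.

Let $i=2$, and suppose that the proposition fails in some weight $a$. Then there is $x\in L_a$, non-zero modulo the maximal ideal of $\cO_\eta$, such that $\Phi_a(x)\in t^\rho L_a$. Take $k>a$ with $k\equiv a\bmod p^M$, and let the $\sigma_j$ now refer to this weight. For $h<m\leq M$, we claim
\begin{equation}\label{EqnMany}
\sharp\{j\mid\sigma_j\geq p^m-h\}\geq\frac{k-a}{qp^m}.
\end{equation}

Let the $p$-group $\Theta=\bF_q$ act on $\bF_q[X_1,X_2]$ by $(X_1,X_2)\mapsto(X_1,X_2+bX_1)$. Let $I$ be the space of $\Theta$-invariant forms of degree $l=(k-a)/p^m$. It contains $X_1^{l-qn}(X_2^q-X_1^{q-1}X_2)^n$ for $0\leq n\leq l/q$, so that $\dim I\geq l/q$.

Any $g\in\Gamma_1(t)\delta_2\Gamma_1(t)$ acts on $X_1$ and $X_2$ modulo $t$ as an element of $\Theta$. For $f\in I$, we thus have $gf\equiv f\bmod t$ and
\[
g(f^{p^m})\equiv f^{p^m}\bmod t^{p^m}.
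\]
Hence $u(f^{p^m}x)\equiv f^{p^m}u(x)\bmod t^{p^m}L_k$. Since $v(z)\geq-h$, this gives
\[
\Phi_k(f^{p^m}x)\in t^{p^m-h}L_k.
\]
Let $f$ run over a basis of $I$. The polynomial ring over the residue field of $\cO_\eta$ is a domain, so the elements $f^{p^m}x$ have linearly independent reductions. They span a direct summand $L'$ of $L_k$ of rank $\dim I$, with $\Phi_k(L')\subseteq t^{p^m-h}L_k$.

If fewer than $\dim I$ of the $\sigma_j$ were at least $p^m-h$, then $L'$ would contain a primitive vector whose coordinates at all these $j$ vanish. Its image would not lie in $t^{p^m-h}L_k$. This proves (\ref{EqnMany}).

The intervals $(p^{m-1}-h,p^m-h]$ for $h<m\leq M$ are disjoint and consist of positive numbers. Therefore
\begin{align*}
\sum_j\max\{0,\sigma_j\}&=\int_0^\infty\sharp\{j\mid\sigma_j\geq y\}\,dy\\
&\geq\sum_{m=h+1}^M(p^m-p^{m-1})\frac{k-a}{qp^m}\geq\Bigl(B+\frac1{2q}\Bigr)(k-a).
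\end{align*}
For large $k$ this contradicts (\ref{EqnUpper}).
\end{proof}

\subsection{Multiplicities of small slopes}

Write $d(H,\mu,\alpha)$ for the multiplicity of the slope $\alpha$ of $U_i$ on the $\mu$-part of $C(\Gamma_1(\frn),H)$.

\begin{thm}\label{ThmMult}
Let $P>\rho+h$ be a power of $q$. For all $k\geq0$, all $\mu$ and all $\alpha<h$, we have
\[
d(H_k,\mu,\alpha)=\sum_{a+lP=k}\ \sum_{\nu}d(T_{P,a},\mu-\nu,\alpha).
\]
Here $a,l\geq0$, and $\nu$ runs over the tuples $(\nu_1,\ldots,\nu_i,0,\ldots,0)$ of non-negative integers with sum $l$.
\end{thm}
\begin{proof}
By (\ref{EqnGr}) and exactness, it is enough to show that the inner sum equals $d(H,\mu,\alpha)$ for $H=T_{P,a}\otimes H_l^{(P)}$.

Let $H^\flat$ be the same $A$-module as $H$, where $g\in\Sigma$ acts on the first factor as before and on the second through $g\bmod t\in M_r(\bF_q)$. Since $P$ is a power of $q$, the two actions agree modulo $t^P$, and they are equal on $D$. Let $\Phi$ and $\Phi^\flat$ be the operator $1-zu$ on the $\mu$-parts of $H^\kappa$ and $(H^\flat)^\kappa$, respectively.

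The bound of Proposition \ref{PropRes} passes to the graded pieces and to their $\mu$-parts, so $t^\rho\Phi^{-1}$ is integral over $\cO_\eta$. Moreover $\Phi^\flat\equiv\Phi\bmod t^{P-h}$. Hence $\Phi^{-1}\Phi^\flat\equiv1\bmod t$, and
\[
v(\det\Phi)=v(\det\Phi^\flat)\qquad\text{for every }\eta\in[0,h]\cap\bQ.
\]
All slopes are non-negative, so (\ref{EqnGauss}) implies $d(H,\mu,\alpha)=d(H^\flat,\mu,\alpha)$ for $\alpha<h$.

The matrices occurring in $u$ and in $D$ are upper triangular modulo $t$. They preserve the filtration of $H^\flat$ by the lexicographic order on the second factor, whose graded pieces are $T_{P,a}\otimes X^\nu$ with $|\nu|=l$. If $w(\nu)>0$, then $\delta_i$ kills this piece, and so does $u$. If $w(\nu)=0$, then $u$ acts as it does for $T_{P,a}$, and the action of $D$ is twisted by $\nu$. The formula follows.
\end{proof}

Only finitely many $T_{P,a}$ are non-zero, so we obtain the following.

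\begin{cor}\label{CorDiscrete}
For $i\in\{1,2\}$, only finitely many numbers below $h$ occur as slopes of $U_i$ on the spaces $C_k(\Gamma_1(\frn))$, $k\geq0$.
\end{cor}

\subsection{Existence of slopes}

It remains to bound the $s$-th smallest slope uniformly in $k$ and $\mu$. By a string of length $N$, we mean a sequence $a=(a_0,\ldots,a_{N-1})$ of integers in $[0,3(p-1)]$. Put
\[
\langle a\rangle=\sum_ja_jp^j,\qquad m_i(a)=\sum_j\max\{0,a_j-i(p-1)\}p^j.
\]

\begin{lem}\label{LemString}
Let $l$ be an integer.
\begin{enumerate}
\item There are strings $a,a'$ of length four such that $\langle a\rangle=\langle a'\rangle\equiv l\bmod p^4$ and $m_i(a)-m_i(a')\in\{1,p,p^2\}$.
\item There is a string $a$ of length two with $\langle a\rangle\equiv l\bmod p^2$ which has an entry satisfying $i(p-1)<a_j\leq(i+1)(p-1)$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $l=l_0+pl_1$ with $0\leq l_0<p$.

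For (1), first let $i=2$ and put $y=2p-2$. Shorter strings can be prolonged by common entries. So it suffices to find a pair of some length $N\leq4$ satisfying the congruence modulo $p^N$.
\begin{itemize}
\item Suppose $l_0=p-1$. Choose $b\in[1,p]$ with $b\equiv l_1\bmod p$, and take $a=(2p-1,b-1)$ and $a'=(p-1,b)$. The difference is $1$.
\item Suppose $l_0\leq p-2$ and $l_1\not\equiv-2\bmod p^2$. Choose $b\in[1,p^2-1]$ with $b\equiv l_1+2\bmod p^2$. Let $b_0,b_1$ and $b'_0,b'_1$ be the base $p$ digits of $b$ and $b-1$. Take $a=(l_0,y+b_0,y+b_1)$ and $a'=(l_0+p,y+b'_0,y+b'_1)$. The difference is $p$.
\item Otherwise $l=l_0+(p-2)p+l_2p^2$ with $l_2\equiv-1\bmod p$. Put the entries $l_0,p-2$ in front of the pair given by the first case for $l_2$. The difference is $p^2$.
\end{itemize}
For $i=1$, put $a^*_j=3(p-1)-a_j$. Then
\[
\langle a^*\rangle=3(p^4-1)-\langle a\rangle,\qquad m_1(a^*)=\langle a^*\rangle-(p^4-1)+m_2(a).
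\]
Thus it suffices to apply $*$ to the pair found above for $-3-l$.

For (2), the prescribed interval misses only one class modulo $p$. If $l$ is not in this class, take $a_0$ in the interval. Otherwise choose $a_0\in\{l_0,l_0+p\}$ such that $(l-a_0)/p$ is not in this class, and take $a_1$ in the interval.
\end{proof}

\begin{prop}\label{PropExist}
Let $N\geq2qr$ be even. Suppose $k\geq(q+1)p^N$ and $k\equiv|\mu|\bmod q-1$. Then $U_i$ has a slope in $[p^{N-2},2p^N)$ on $C_k(\frn,\mu)$.
\end{prop}
\begin{proof}
We use the fact that the subset sums of any $q-2$ units exhaust $\bZ/(q-1)$. Indeed, no non-empty proper subset is stable under adding a unit, so each unit enlarges the set of sums until it is everything.

Build a string $a$ of length $N$ with $\langle a\rangle\equiv k\bmod p^N$ from left to right. First use $q-2$ blocks from Lemma \ref{LemString} (1), and then blocks from Lemma \ref{LemString} (2). The two choices for a block of the first kind give the same value of $\langle a\rangle$, and they change $m_i(a)$ by a power of $p$. Hence we can arrange that $m=m_i(a)$ satisfies
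\[
m\equiv\mu_{i+1}+\cdots+\mu_r\bmod q-1.
\]
There are more than $(q-2)(r-2)$ blocks of the second kind. The last one shows $m\geq p^{N-2}$, and clearly $m<2p^N$.

Write $k=\langle a\rangle+lp^N$. Since $\langle a\rangle<3p^N$, we have $l\geq q-2$. By (\ref{EqnGr}),
\[
H=\bigotimes_{j=0}^{N-1}T_{p,a_j}^{(p^j)}\otimes H_l^{(p^N)}
\]
is a monomial subquotient of $H_k$. It is non-zero since $r\geq3$, and the minimum of $w$ on its basis is $m$. The minimum is attained by choosing a monomial with minimal $w$ in each factor.

If $a_j=i(p-1)+b$ with $1\leq b\leq p-1$, we may choose
\[
(X_1\cdots X_i)^{p-1}X_{i+1}^{b-1}X_n
\]
in the $j$-th factor, for any $n>i$. Reserve $q-2$ such factors for each $n\geq i+2$. Choosing between $X_{i+1}$ and $X_n$ in them, we make the total exponent $\nu_n$ congruent to $\mu_n$ modulo $q-1$. The choice of $m$ then gives $\nu_{i+1}\equiv\mu_{i+1}$. If $i=2$, we choose the monomial $X_1^{l-b}X_2^b$ in the last factor so that $\nu_2\equiv\mu_2$. Finally $\nu_1\equiv\mu_1$, because $k\equiv|\mu|$. Now apply Lemma \ref{LemOrd}.
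\end{proof}

\subsection{Proof of Theorem \ref{ThmPer}}\label{SubsecPer}

Put $h=2p^{2qr+4s}$, and let $P$ be a power of $q$ with $P>\rho+h$. Let $k\geq(q+r)P$ and $k\equiv|\mu|\bmod q-1$. Proposition \ref{PropExist} with $N=2qr+4j$ for $0\leq j<s$ gives $s$ distinct slopes below $h$ on $C_k(\frn,\mu)$. So it is enough to study the slopes $\alpha<h$.

In Theorem \ref{ThmMult}, the index $a$ now runs over all integers in $[0,r(P-1)]$ congruent to $k$ modulo $P$, and $l=(k-a)/P\geq q$. Summing over $\mu$, the multiplicity of $\alpha$ on $C_k(\Gamma_1(\frn))$ is
\[
\sum_a\Bigl(\frac{k-a}{P}+1\Bigr)^{i-1}d_a,\qquad d_a=\sum_\mu d(T_{P,a},\mu,\alpha).
\]
Thus $\alpha$ occurs if and only if $\sum_ad_a>0$, a condition on $k\bmod P$. When $k$ increases by $P$, the multiplicity is unchanged for $i=1$, and increases by $\sum_ad_a$ for $i=2$. This proves (1) and (2).

Now fix $\mu$ and increase $k$ by $(q-1)P$, so that each $l$ increases by $q-1$. For $i=1$, the formula of Theorem \ref{ThmMult} is unchanged. For $i=2$, every class $\bar\nu=(\bar\nu_1,\bar\nu_2,0,\ldots,0)$ modulo $q-1$ with $|\bar\nu|\equiv l$ occurs in the inner sum, and it occurs exactly once more after the increase. So the multiplicity increases by
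\[
\sum_a\sum_{\bar\nu}d(T_{P,a},\mu-\bar\nu,\alpha).
\]
This number depends only on $k\bmod(q-1)P$, and it is positive exactly when $\alpha$ occurs on $C_k(\frn,\mu)$. The theorem follows. \qed

\section{Denominators of slopes}\label{SecDen}

In this section we take $\frn=t$, work over $\bar K_t$, and allow any $1\leq i\leq r-1$. Put $U_0=[\delta_0]$ and $U_r=[\delta_r]=1$. Note that $U_0=t^k$ on $C_k(\Gamma_0(t))$.

We call $(\alpha_0,\ldots,\alpha_r)\in\bQ^{r+1}$ a slope vector if it lists the valuations of the eigenvalues of $U_0,\ldots,U_r$ on a common eigenvector in some $C_k(\Gamma_0(t))$. Then $\alpha_0=k$ and $\alpha_r=0$.

\subsection{New vectors for a Levi factor}

Let $H$ be a subquotient of $H_k\otimes_A\bar K_t$. Let $\alpha=(\alpha_j)_{j\neq i}$ be a tuple of rational numbers. For $\Gamma=\Gamma_0(t)$ or $\Gamma^{(i)}$, the operators $U_j$ with $j\neq i$ act on $C(\Gamma,H)$ and commute, by Lemma \ref{LemU}. Let $C(\Gamma,H)^\alpha$ be the sum of their common generalized eigenspaces with slopes $\alpha_j$. The next lemma is a variant of the Atkin--Lehner relation for newforms.

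\begin{lem}\label{LemNew}
Suppose
\[
\dim C(\Gamma_0(t),H)^\alpha>2\dim C(\Gamma^{(i)},H)^\alpha.
\]
Then $\alpha$, completed by $\alpha_i=(\alpha_{i-1}+\alpha_{i+1})/2$, is a slope vector.
\end{lem}
\begin{proof}
Put $\omega=\delta_is_i$, $\Pi=[\omega]$ and $S=[s_i]$. We have
\[
\ell(\omega)=i(r-i)-1,\qquad\omega^2=\delta_{i-1}\delta_{i+1},\qquad\ell(\omega^2)=2\ell(\omega).
\]
Thus $U_i=S\Pi$ and $\Pi^2=U_{i-1}U_{i+1}$. For $j\neq i$, the matrix $\delta_j$ commutes with $s_i$ and $\omega$, and lengths add in both products. Hence $U_j$ commutes with $S$ and $\Pi$.

It follows that $S$ and $\Pi$ preserve $E=C(\Gamma_0(t),H)^\alpha$, and that $\Pi$ is invertible on $E$. By assumption, $E_1=\Ker(1+S)\cap E$ has dimension greater than $\frac12\dim E$. So $E_1\cap\Pi E_1$ is non-zero. It is stable under the $U_j$ with $j\neq i$. It is also stable under $\Pi$, since $\Pi^2E_1=E_1$.

Choose a common eigenvector $c$ in this intersection, with $\Pi c=\lambda c$. Then $U_ic=-\lambda c$ and $2v(\lambda)=\alpha_{i-1}+\alpha_{i+1}$. By exactness, the same system of eigenvalues occurs on $C_k(\Gamma_0(t))$.
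\end{proof}

\subsection{Change of weight}

\begin{prop}\label{PropAverage}
Let $\alpha$ be a slope vector and $1\leq i\leq r-1$. Then there is a slope vector $\alpha'$ with
\[
\alpha'_i=\frac{\alpha'_{i-1}+\alpha'_{i+1}}2,\qquad\alpha'_j-\alpha_j\in(q-1)\bZ\quad(j\neq i).
\]
If $i=1$, we may require $\alpha'_j-\alpha_j\in2(q-1)\bZ$ for $j\neq1$.
\end{prop}
\begin{proof}
Put $k=\alpha_0$. Throughout the proof, $j$ denotes an index different from $i$.

\emph{Step 1: a count for a finite group.} Reducing the block in positions $i,i+1$ modulo $t$ gives a surjection $\Gamma^{(i)}\to G=\PGL_2(\bF_q)$. Its kernel $\Gamma'$ contains every $\Gamma_{\cR_j}$, and $\Gamma^{(i)}$ is contained in every $\Gamma_{\cP_j}$. By Lemma \ref{LemU}, the $U_j$ act on $C_k(\Gamma')$, commuting with each other and with $G$. This space is finite-dimensional by Proposition \ref{PropFree}. Let $Z$ be its part with slopes $(\alpha_j)_j$. It is a non-zero $G$-module, where $\gamma$ acts by $c\mapsto c|\gamma^{-1}$.

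For a positive multiple $l$ of $2(q-1)$, let $W$ be the $G$-module of forms of degree $l$ in $X_i,X_{i+1}$. All but finitely many $G$-orbits on $\bP^1(\bar K_t)$ are free. Restriction to $\lfloor(l+1)/\sharp G\rfloor$ free orbits maps $W=H^0(\bP^1,\cO(l))$ onto a free $\bar K_t[G]$-module. Thus $W$ is the direct sum of a free module and a module of dimension less than $\sharp G$. The image of $\Gamma_0(t)$ has index $q+1$ in $G$. Hence, as $l\to\infty$,
\begin{align*}
\dim\Hom_{\Gamma^{(i)}}(W,Z)&=\frac{l\dim Z}{\sharp G}+O(1),\\
\dim\Hom_{\Gamma_0(t)}(W,Z)&=(q+1)\frac{l\dim Z}{\sharp G}+O(1).
\end{align*}
Since $q+1>2$, we can fix $l$ such that
\begin{equation}\label{EqnHom}
\dim\Hom_{\Gamma_0(t)}(W,Z)>2\dim\Hom_{\Gamma^{(i)}}(W,Z).
\end{equation}

\emph{Step 2: the new weight.} Fix a power $Q>l$ of $q$ and put $T=T_{Q,(i-1)(Q-1)+l}$. The minimum of $w_j$ on the monomials of $T$ is
\[
m_j=\begin{cases}(i-1-j)(Q-1)+l&(j<i),\\0&(j>i).\end{cases}
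\]
The monomials attaining all these minima span $(X_1\cdots X_{i-1})^{Q-1}W$. For a power $P>k$ of $q$, put
\[
H(P)=H_k\otimes T^{(P)},\qquad\alpha'_j=\alpha_j+Pm_j.
\]
These $\alpha'_j$ satisfy the required congruences. We have $H_k=T_{P,k}$, and $T$ is a quotient of $H_{m_0}$. So (\ref{EqnGr}) shows that $H(P)$ is a subquotient of $H_{k+Pm_0}$. By Lemma \ref{LemNew} and (\ref{EqnHom}), it remains to prove
\begin{equation}\label{EqnLimit}
\dim C(\Gamma,H(P))^{\alpha'}=\dim\Hom_\Gamma(W,Z)
\end{equation}
for large $P$ and $\Gamma\in\{\Gamma_0(t),\Gamma^{(i)}\}$. The conditions for $j=0$ and $j=r$ hold automatically, so we now take $0<j<r$.

\emph{Step 3: passage to the limit.} Identify every $H(P)$ with the vector space $H_k\otimes T$, and let $P\to\infty$. The action of $\gamma\in\GL_r(A)$ on $T^{(P)}$ converges $t$-adically to that of $\gamma\bmod t$. The action of $t^{-Pm_j}\delta_j$ on $T^{(P)}$ converges to the projector onto the monomials with $w_j=m_j$. Hence the commuting operators $t^{-Pm_j}u_j$ and $\pi_\Gamma$ on $H(P)$ converge to commuting operators $u_j^\flat$ and $\pi_\Gamma^\flat$.

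The dimension is fixed, so the systems of common eigenvalues converge too. For large $P$, the left-hand side of (\ref{EqnLimit}) therefore counts, with multiplicity, the systems in which $\pi_\Gamma^\flat$ has eigenvalue one and each $u_j^\flat$ has slope $\alpha_j$.

The increasing filtration of $T$ by $\sum_jw_j$ is stable under the projectors above and under $\Gamma^{(i)}\bmod t$. The associated graded module is the direct sum of submodules on which the tuple $(w_j)_j$ is constant. If this tuple differs from $(m_j)_j$, then some $u_j^\flat$ is zero on the corresponding piece. So only the piece $H_k\otimes W$ contributes. On it, $\Gamma^{(i)}$ acts diagonally and $\delta_j$ acts as $\delta_j\otimes1$.

Finally, we have an isomorphism
\[
\Hom_\Gamma(W,C_k(\Gamma'))\to C(\Gamma,H_k\otimes W),\qquad\varphi\mapsto c_\varphi,
\]
where $c_\varphi(e)(x\otimes f)=\varphi(f)(e)(x)$. It transforms $U_j$ on $C_k(\Gamma')$ into the operator
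\[
c\mapsto\Bigl(e\mapsto\sum_bc(\xi_be)\circ(\xi_b\otimes1)\Bigr),\qquad\xi_b=\delta_jn_b.
\]
The $n_b$ act trivially on $W$, so (\ref{EqnExt}) shows that this operator is dual to $u_j^\flat$. Taking the part with slopes $(\alpha_j)_j$ gives (\ref{EqnLimit}).
\end{proof}

\subsection{Proof of Theorem \ref{ThmDen}}\label{SubsecDen}

The monomial $X_1^{q-1}$ is $D$-invariant. By Lemma \ref{LemTriv}, it is an eigenvector modulo $t$ of each of $u_1,\ldots,u_{r-1}$, with non-zero eigenvalue. So $U_1\cdots U_{r-1}$ has a unit eigenvalue on $C_{q-1}(\Gamma_0(t))$. These operators commute and have non-negative slopes. Hence $(q-1,0,\ldots,0)$ is a slope vector.

For a slope vector $\alpha$, write $\beta=\alpha/(q-1)$, and let $v_2$ be the $2$-adic valuation on $\bQ$. Apply Proposition \ref{PropAverage} with index $1$ to the vector above. In the result, $\beta_0$ is odd and $\beta_2,\ldots,\beta_r$ are even, so that $v_2(\beta_1)=-1$.

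Now apply the proposition with the indices $2,1,2,1,\ldots$ in turn. The entries $\beta_0$ and $\beta_3,\ldots,\beta_r$ remain integers. Each new entry is half the sum of an integer and the entry produced in the previous step. Thus the entry produced in the $n$-th step has $2$-adic valuation $-n$. This shows that $v_2(\beta_1)$ and $v_2(\beta_2)$ are unbounded below.

For $i\geq3$, start from one of these vectors with $v_2(\beta_2)$ very negative, and apply the proposition with the indices $3,4,\ldots,i$. Each step again lowers the valuation by one. Hence $v_2(\alpha_i)=v_2(\beta_i)+v_2(q-1)$ is unbounded below for every $i$. \qed

\begin{rmk}
For $r=3$, Theorem \ref{ThmPer} covers all the operators $U_i$. In this case, by Corollary \ref{CorDiscrete} and Theorem \ref{ThmDen}, the slopes in all weights form a discrete set with unbounded denominators. For $r\geq4$ and $i\geq3$, we do not know whether the slopes of $U_i$ are periodic. The proof of Proposition \ref{PropRes} relies on the divergence of $\sum_mp^mp^{-m(i-1)}$, which fails for $i\geq3$.
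\end{rmk}

\begin{thebibliography}{Hat4}

\bibitem[BV]{BV} A. Bandini and M. Valentino, \emph{On the Atkin $U_t$-operator for $\Gamma_1(t)$-invariant Drinfeld cusp forms}, Int. J. Number Theory \textbf{14} (2018).

\bibitem[BGK]{BGK} G. B\"ockle, P. M. Gr\"af and T. Kaiser, \emph{$U$-operators acting on harmonic cocycles for $\GL_3$ and their slopes}, preprint, arXiv:2503.00141.

\bibitem[BGP]{BGP} G. B\"ockle, P. M. Gr\"af and R. Perkins, \emph{A Hecke-equivariant decomposition of spaces of Drinfeld cusp forms via representation theory, and an investigation of its subfactors}, Res. Number Theory \textbf{7} (2021), Paper No. 44.

\bibitem[Dot]{Dot} S. R. Doty, \emph{The submodule structure of certain Weyl modules for groups of type $A_n$}, J. Algebra \textbf{95} (1985), 373--383.

\bibitem[Hat1]{Hat1} S. Hattori, \emph{Dimension variation of Gouv\^ea--Mazur type for Drinfeld cuspforms of level $\Gamma_1(t)$}, Int. Math. Res. Not. (2021), no. 3, 2389--2402.

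\bibitem[Hat2]{Hat2} S. Hattori, \emph{Triviality of the Hecke action on ordinary Drinfeld cuspforms of level $\Gamma_1(t^n)$}, J. Reine Angew. Math. \textbf{792} (2022), 269--288.

\bibitem[Hat3]{Hat3} S. Hattori, \emph{Half-integrality and an upper bound for slopes of Drinfeld cuspforms of level $\Gamma_1(t^r)$}, preprint, arXiv:2611.27291.

\bibitem[Hat4]{Hat4} S. Hattori, \emph{Periodicity of slopes of Drinfeld cuspforms of level $\Gamma_1(t^r)$}, preprint, arXiv:2612.15616.

\bibitem[IM]{IM} N. Iwahori and H. Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES \textbf{25} (1965), 5--48.

\bibitem[L\"uc]{Luc} W. L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. \textbf{4} (1994), 455--481.

\bibitem[Tei]{Tei} J. T. Teitelbaum, \emph{The Poisson kernel for Drinfeld modular curves}, J. Amer. Math. Soc. \textbf{4} (1991), 491--511.

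\end{thebibliography}

\end{document}
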